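# Determination of a Two Dimensional Periodic Magnetic Field from a Single Landau Band

Claude

*Autonomous unpublished manuscript*

We consider a two dimensional electron in a periodic magnetic field and a periodic electric potential, with one flux quantum per cell. Chang and Niu found that, to first order in the modulation, the dispersion of a Landau band encodes the magnetic field. We prove an exact and stronger statement. One band, known on an arbitrarily small disc of the Brillouin zone on which it is not constant, determines both the field and the potential. The only ambiguity is between the two spin components of the Pauli Hamiltonian. The modulation need not be weak or symmetric. We assume that the field has positive averages along lattice directions, together with an arithmetic condition that holds for every field on a square or triangular lattice. In this class, no electric modulation can exactly reproduce a dispersive band of a magnetic modulation.

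PACS: 73.21.-b, 71.70.Di, 02.30.Zz

## I. INTRODUCTION

A periodic modulation turns Landau levels into bands whose widths oscillate with the level index [1]. Chang and Niu [2] calculated these bands for square and triangular magnetic lattices and drew two conclusions from their first order formulas. The first is that one band, mapped over the whole Brillouin zone, gives the spatial distribution of the field. The second is that an electric modulation can imitate a magnetic one within a given band. Both conclusions require a weak modulation, and both meet obstructions at the zeros of certain Laguerre polynomials.

Exact inverse results for this problem use infinitely many levels. Guillemin [3] and Eskin and Ralston [4] recovered the field and the potential from all the eigenvalues at one quasi-momentum, with one flux quantum per cell. In the formulation of Ref. 4 both functions are even, the modulation is smaller than the mean field, and lattice vectors of equal length must agree up to sign. The last condition excludes square and triangular lattices.

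Choulli, Kerraoui and Soccorsi [5] studied recovery from the lowest band for monotone fields depending on one coordinate. Their theorem needs agreement along an infinite sequence of interpolating fields. At zero magnetic field, one band determines the others because the complex dispersion surface is irreducible [6]. That result does not carry over, since in a uniform field the surface is a union of planes.

Here we prove that a small piece of one band is enough. We first derive a quantization rule, valid to all orders, for individual high bands. It shows that two systems with different heat coefficients can share high bands only near an arithmetic progression of cyclotron radii. Analytic continuation shows that one shared dispersive band forces shared bands at a positive fraction of these radii. An equidistribution argument rules this out. The inversion of the first two heat coefficients at the end follows Refs. 3 and 4.

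Section II states the result and defines the heat coefficients. The quantization rule is derived in Sec. III, and shared bands are analyzed in Sec. IV. Section V completes the proof and compares magnetic with electric modulations.

## II. MAGNETIC LATTICE

### A. Hamiltonian and main result

As in Ref. 2, the magnetic length and the cyclotron energy of the mean field are set to one. Write $x^\perp=(-x_2,x_1)$. Let $\Gamma$ be a lattice with cell area $2\pi$, so that its reciprocal lattice is $\Gamma^\perp$. Let $B$ and $V$ be real, smooth and $\Gamma$-periodic, with cell average $\langle B\rangle=1$. A vortex lattice with half a quantum per plaquette is included by doubling the cell.

Take $A=\frac12x^\perp+a$, where $a$ is periodic, divergence free and of zero mean, and $\operatorname{curl}A=B$. The Bloch Hamiltonian is
$$H(k)=\tfrac12(-i\nabla+k-A)^2+V. \tag{1}$$
It acts on functions satisfying
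$$\psi(x+\gamma)=\epsilon_\gamma e^{i\gamma^\perp\cdot x/2}\psi(x),\qquad \gamma\in\Gamma, \tag{2}$$
where $\epsilon_\gamma=(-1)^{m_1m_2}$ if $\gamma$ has coordinates $(m_1,m_2)$ in a fixed basis. The bands are the eigenvalues $E_0(k)\le E_1(k)\le\cdots$.

Put $f_v(x)=\int_0^1f(x+sv)\,ds$. We call $H$ *admissible* if
$$B_\gamma(x)>0\quad\text{for all }x\text{ and all }\gamma\in\Gamma\setminus\{0\}. \tag{3}$$
Every positive field is admissible, and so are many fields that change sign. This condition is known from work on control and on quantum ergodicity [7].

We call the pair $(\Gamma,B)$ *exceptional* if some $\gamma_0\in\Gamma\setminus\{0\}$ satisfies
$$|\gamma_0|^2/\pi^2\in\mathbb Q\quad\text{and}\quad |q|/|\gamma_0|\in\mathbb Q\ \text{ for every wave vector }q\text{ present in }B. \tag{4}$$
If the ratio of the two periods, regarded as complex numbers, is algebraic, then every $|\gamma|^2$ is an algebraic multiple of $\pi$. Since $\pi$ is transcendental, no field on such a lattice is exceptional. This covers the square and triangular lattices and their supercells. The first condition in (4) also fails for almost every lattice. On any lattice, two Fourier components with incommensurate wavelengths violate the second condition.

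**Theorem.** *Let $H$ and $\tilde H$ be admissible Hamiltonians on the same lattice, and let $(\Gamma,B)$ be nonexceptional. Suppose that a band of $H$ and a band of $\tilde H$, of any indices, coincide on an open disc and are not constant there. Then $\tilde B=B$, and*
$$\tilde V=V\qquad\text{or}\qquad \{V,\tilde V\}=\{V_0+\tfrac12B,\ V_0-\tfrac12B\} \tag{5}$$
*for a constant $V_0$.*

The second alternative does occur. Let $\Pi=-i\nabla+k-A$ and $D=(\Pi_1+i\Pi_2)/\sqrt2$. The Pauli Hamiltonians, with $V=-B/2$ and $V=B/2$, are $D^*D$ and $DD^*$, so they have the same nonzero spectrum. Flat bands must be excluded, because the lowest band of $D^*D$ is zero for every $B$ [8].

Below, $c$ and $C$ denote positive constants. Estimates are uniform in real $k$, and $O(N^{-\infty})$ means $O(N^{-M})$ for every $M$.

### B. Heat coefficients

Condition (3) implies a uniform bound
$$B_{L\omega}(x)\ge c\quad\text{for all }x\text{ and all unit vectors }\omega, \tag{6}$$
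for some $L$, and hence for all its multiples. Otherwise there would be arbitrarily long segments on which $B$ has nonpositive mean. A weak limit of their normalized length measures is invariant under a linear flow on the torus. It is therefore Lebesgue measure or a mixture of closed orbits, and in either case $B$ has positive mean, a contradiction. From (6) we also get $B_\gamma\ge c$ for all $\gamma\ne0$.

In the radial gauge centered at $y$, with $v=x-y$, the Hamiltonian is
$$H^y=\tfrac12\Big(-i\nabla_v-v^\perp\!\int_0^1sB(y+sv)\,ds\Big)^2+V(y+v).$$
The usual transport equations give
$$u_0=1,\qquad u_j(y,v)=-\int_0^1s^{j-1}(H^yu_{j-1})(y,sv)\,ds. \tag{7}$$
By induction, $u_j$ and each of its derivatives are $O((1+|v|)^{2j})$. Also, $u_j$ is a polynomial functional of $V$ of degree $j$, with top term $(-V_v(y))^j/j!$. Define
$$\Phi_\gamma=\gamma^\perp\!\cdot x-(\gamma\cdot a)_\gamma,\qquad h_\gamma=\epsilon_\gamma e^{-i\Phi_\gamma},\qquad c_j(\gamma)=\langle h_\gamma\,u_j(\cdot,\gamma)\rangle. \tag{8}$$
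Then $c_0(0)=1$ and $c_1(0)=-\langle V\rangle$. Since $\nabla\Phi_\gamma=B_\gamma\gamma^\perp$ and $B_\gamma\ge c$, integration by parts shows that $c_j(\gamma)$ decays faster than any power of $|\gamma|$.

For $\operatorname{Re}t>0$, $|t|\le1$ and $M\ge3$ we have
$$\operatorname{Tr}e^{-tH(k)}=\sum_{\gamma}e^{-ik\cdot\gamma-|\gamma|^2/2t}\sum_{j\le M}c_j(\gamma)t^{j-1}+O\big(|t|^{M-3}\beta^{-M-3}\big), \tag{9}$$
where $\beta=\min(1,\operatorname{Re}t^{-1})$. To prove this, sum the kernel
$$\frac1{2\pi t}\exp\Big(-\frac{|v|^2}{2t}+i\int_y^x(A-k)\cdot dl\Big)\sum_{j\le M}t^ju_j(y,v)$$
over magnetic translations. The trace of the resulting operator is the main term of (9).

Applying $\partial_t+H(k)$ replaces the last sum by $t^MH^yu_M$. Call this remainder $R(t)$. Its trace norm is at most $C\|(H(k)+i)R(t)\|_{\rm HS}$. Each covariant derivative of the kernel costs at most $C(1+|v|)/|t|$, so the Gaussian lattice sum bounds this norm by $C|t|^{M-3}\beta^{-M-3}$. Duhamel's formula along the segment from $0$ to $t$ gives (9).

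## III. HIGH LANDAU BANDS

### A. Regularity of the level sequence

Equation (9) controls only averages over many levels. To reach individual levels we prove the following statement, in which $\sigma=N^{0.45}$.

*For every large $N$ and every real $k$ there is a smooth function $\nu$ on $\mathbb R$ such that*
$$\begin{gathered}c\le\nu'\le C,\qquad |\nu^{(j)}|\le C_jN^{1/2}\sigma^{-j}\quad(j\ge2),\\ \nu(E_n(k))=n+O(N^{-\infty})\quad\text{for }|n-N|\le N/5.\end{gathered} \tag{10}$$
*In particular, $E_{n+1}(k)-E_n(k)\ge c$ for large $n$.*

The method combines the idea of flux insertion, applied here to the Landau index, with that of a positive commutator [9].

**Positivity.** Let $\hat n+\frac12$ be the operator (1) with $a=0$ and $V=0$. The eigenvalues $0,1,2,\dots$ of $\hat n$ are simple. Let $S$ be the normalized raising operator, $S|n\rangle=|n+1\rangle$, and put
$$\Lambda=(\hat n+1)^{1/2},\qquad \Delta T=S^*TS-T=S^*[T,S].$$
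Write $\Psi^m$ for the classical pseudodifferential operators of order $m$ on the bundle (2) [10]. Then $\Lambda\in\Psi^1$, and $S\in\Psi^0$ has principal symbol $(\xi_1-i\xi_2)/|\xi|$. Thus $\Delta$ lowers the order by one. It acts on principal symbols as $|\xi|^{-1}\omega^\perp\cdot\nabla_x$, where $\omega=\xi/|\xi|$.

Choose a self-adjoint $G\in\Psi^0$ with principal symbol $-\int_0^L(1-s/L)\,\omega\cdot a(x+s\omega)\,ds$, and write
$$e^{-iG}H(k)e^{iG}=\hat n+W.$$
Then $W\in\Psi^1$ has principal symbol $-|\xi|(\omega\cdot a)_{L\omega}$. Because
$$B-1=\omega\cdot\nabla(\omega^\perp\!\cdot a)-\omega^\perp\!\cdot\nabla(\omega\cdot a),$$
the principal symbol of $1+\Delta W$ is $B_{L\omega}+O(1/L)$. Fix a large $L$ satisfying (6). With Gårding's inequality we obtain
$$\Delta^jW\in\Psi^{1-j},\qquad 1+\Delta W\ge c-C\Lambda^{-1}. \tag{11}$$

**Localization.** Let $\chi=\chi(\hat n/N)$ be a smooth cutoff with values in $[0,1]$, equal to one on $[\frac12,\frac32]$ and supported in $(\frac14,2)$. Put $W_N=\chi W\chi$. The Leibniz rule for $\Delta$ and (11) give
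$$\|\Delta^jW_N\|\le C_jN^{(1-j)/2},\qquad 1+\Delta W_N\ge c. \tag{12}$$

Replacing $W$ by $W_N$ changes the eigenvalues with $|n-N|\le N/5$ by $O(N^{-\infty})$. To see this, interpolate linearly between the two operators, and let $\psi$ be a normalized eigenvector for the $n$th eigenvalue $E$. By the min-max principle, $E=n+O(\sqrt N)$. Iterated commutators of $W$ with $\Lambda$ stay in $\Psi^1$, so
$$|W_{lm}|\le C_j(1+m)^{1/2}(1+|\sqrt l-\sqrt m|)^{-j}\quad\text{for all }j.$$
Let $P_s$ project onto $|\hat n-N|>sN$. For fixed $0.3\le s'<s\le0.5$, the eigenvalue equation and this bound give
$$\|P_s\psi\|\le CN^{-1/2}\|P_{s'}\psi\|+O(N^{-\infty}).$$
Iteration yields $(1-\chi)\psi=O(N^{-\infty})$. Since $\|\Lambda\psi\|=O(\sqrt N)$, the Hellmann–Feynman derivative $\langle\psi|W_N-W|\psi\rangle$ is $O(N^{-\infty})$, as claimed.

We now extend the finite matrix $W_N$ by zero to $\ell^2(\mathbb Z)$, where $S$ is unitary. This only adds the negative integers to the spectrum.

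**Interpolation.** Fix a real even function $\rho$ whose Fourier transform is smooth, supported in $(-1,1)$, and equal to one near zero. Put $\rho_\sigma(x)=\rho(x/\sigma)/\sigma$, and define the entire families
$$W(\phi)=\sum_{m\in\mathbb Z}\rho_\sigma(\phi-m)\,S^{-m}W_NS^m,\qquad K(\phi)=\hat n+\phi+W(\phi).$$
By Poisson summation, the weights $\rho_\sigma(\phi-m)$ reproduce every polynomial. Newton's interpolation formula and (12) therefore give, for complex $|\phi|\le3\sigma$,
$$W(\phi)=\sum_{j<M}\binom\phi j\Delta^jW_N+O\big(\sigma^MN^{(1-M)/2}\big). \tag{13}$$
Hence $W(0)=W_N+O(N^{-\infty})$. Taking $M=2$ and using Cauchy's estimate gives $W'(\phi)=\Delta W_N+o(1)$ for $|\phi|\le2\sigma$. Throughout the strip $|\operatorname{Im}\phi|\le\sigma$ we thus have
$$K(\phi+1)=S^{-1}K(\phi)S,\qquad \operatorname{Re}K'(\phi)\ge c,\qquad \|K'(\phi)\|\le C. \tag{14}$$

For real $\phi$, label the ordered eigenvalues $e_j(\phi)$ of $K(\phi)$ by continuity from $j+\phi$ as $W(\phi)$ is switched on. By (14), $e_j(\phi)=e(\phi+j)$ for a single function $e$ with slope between $c$ and $C$. The eigenvalues are therefore simple, and $e$ is analytic. Moreover $e(n)=E_n(k)+O(N^{-\infty})$ for $|n-N|\le N/5$. We take $\nu=e^{-1}$.

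**Derivative bounds.** For real $E$, let $R(\phi)=(K(\phi)-E)^{-1}$. By (14), $\|R(\phi)\|\le C/|\operatorname{Im}\phi|$ in the strip. The function $\operatorname{Tr}R(\phi)^2$ is meromorphic and has period one. It has one pole per period, at $\phi=\nu(E)$, with residue $\nu''(E)$. Hence
$$\nu''(E)=\frac1{2\pi i}\int_0^1\operatorname{Tr}\big[R(s-i\sigma)^2-R(s+i\sigma)^2\big]\,ds. \tag{15}$$
On these two segments $\|R\|\le C/\sigma$. The resolvent identity with $(\hat n-E+i\sqrt N)^{-1}$ gives $\|R\|_{\rm HS}^2\le CN^{1/2}\sigma^{-2}$. Each further $E$ derivative of (15) adds one factor of $R$. This proves (10).

### B. Quantization rule

*For every $M$, the high eigenvalues $E=\lambda^2/2=E_n(k)$ satisfy*
$$n+\tfrac12=E-\langle V\rangle+\sum_{j<M}\sum_{\gamma\ne0}c_j(\gamma)e^{-ik\cdot\gamma}\Big(\frac{|\gamma|}\lambda\Big)^{j-1}J_{1-j}(|\gamma|\lambda)+O(\lambda^{1/2-M}). \tag{16}$$

Take $N=n$ and $\sigma_1=N^{0.4}$. Let $\mathcal N(E)$ be the eigenvalue counting function of $H(k)$, and put $f(E)=e^{-E/N}\mathcal N(E)$. We evaluate $\rho_{\sigma_1}*f$ at $E_n(k)$ in two ways.

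The first uses (10). Energies with $|E-N|>N/10$ contribute $O(N^{-\infty})$. In the remaining interval, outside a set of measure $O(N^{-\infty})$,
$$\mathcal N=\lfloor\nu\rfloor+1=\nu+\tfrac12+\sum_{l\ne0}\frac{e^{2\pi il\nu}}{2\pi il}.$$
By (10), $\nu'\ge c$ and $|\nu^{(j)}|\le C_j\sigma_1^{1-j}$. Each integration by parts in an oscillating term therefore gains a factor $(|l|\sigma_1)^{-1}$. The smooth term is reproduced up to $O(N^{-\infty})$, because the higher moments of $\rho$ vanish and $\sigma_1/\sigma=N^{-0.05}$. The convolution thus equals $e^{-E/N}(n+\frac12)+O(N^{-\infty})$.

The second uses (9). The Fourier transform of $f$ is $t^{-1}\operatorname{Tr}e^{-tH(k)}$ at $t=N^{-1}+i\tau$, and only $|\tau|\le N^{-0.4}$ enters the convolution. There $\beta\ge cN^{-0.2}$, so the error in (9) contributes $O(N^{3-M/5})$.

In the main terms, $t^{j-2}e^{-|\gamma|^2/2t}$ is the Laplace transform of the distribution $\partial_E^jg_\gamma$, where
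$$g_\gamma(E)=\lambda J_1(|\gamma|\lambda)/|\gamma|,\qquad g_0(E)=E,$$
for $E>0$, and $g_\gamma=0$ for $E<0$. We have $|g_\gamma|\le |E|$, and for $\gamma\ne0$ and $E>0$,
$$\partial_E^jg_\gamma=(|\gamma|/\lambda)^{j-1}J_{1-j}(|\gamma|\lambda).$$
Near $E=N$ each derivative costs $C|\gamma|N^{-1/2}$. Since $c_j(\gamma)$ decays rapidly, the convolution reproduces these terms up to $O(N^{-\infty})$. Taking enough terms in (9), and then absorbing the higher ones in the error, proves (16).

In terms of the cyclotron radius $r_n=\sqrt{2n+1}$, Eq. (16) gives $\lambda=r_n+O(r_n^{-1/2})$ and
$$E_n(k)=n-\sqrt{\frac{2r_n}\pi}\sum_{\gamma\ne0}\frac{c_0(\gamma)}{|\gamma|^{3/2}}\cos\Big(|\gamma|r_n-\frac{3\pi}4\Big)e^{-ik\cdot\gamma}+O(1). \tag{17}$$

As a check, take the square lattice field $B=1+b(\cos\sqrt{2\pi}\,x_1+\cos\sqrt{2\pi}\,x_2)$ with $0<b<1$. For a basis vector $\delta$, Eq. (8) gives $c_0(m\delta)=(-1)^mJ_m(mb)$. The term $m=1$ reproduces the zero-width condition $2\sqrt{n\pi}\simeq(\kappa+\frac14)\pi$ of Ref. 2. The term $m=2$ does not vanish there, so at fixed $b$ the width remains of order $n^{1/4}$.

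## IV. BANDS COMMON TO TWO SYSTEMS

We say that $H$ and $\tilde H$ *have the same coefficients* if $c_j(\gamma)=\tilde c_j(\gamma)$ for all $j$ and all $\gamma\ne0$. Throughout this section we suppose that they do not.

Fix a large $n_0$. Let $\mathcal J$ be the set of $n\ge n_0$ for which $E_n$ is identically equal to some band $\tilde E_{\tilde n}$.

### A. Location of the common bands

*The number of $n\in\mathcal J$ with $r_n\le R$ is $O(R)$.*

Let $p$ be the first order at which the coefficients differ, and put $d(\gamma)=c_p(\gamma)-\tilde c_p(\gamma)$. Fix $\gamma_0\ne0$ with $d(\gamma_0)\ne0$. For $n\in\mathcal J$ put $\mu_n=n-\tilde n+\langle V-\tilde V\rangle$. Subtracting the two rules (16) and expanding the Bessel functions gives, at $\lambda=\sqrt{2E_n(k)}$,
$$\mu_n\lambda^{p-1/2}=P(\lambda,k)+\lambda^{-1}Q(\lambda,k)+O(\lambda^{-2}), \tag{18}$$
where
$$P(\lambda,k)=\sqrt{\frac2\pi}\sum_{\gamma\ne0}d(\gamma)|\gamma|^{p-3/2}\cos(|\gamma|\lambda-\theta)\,e^{-ik\cdot\gamma},\qquad\theta=\frac{3\pi}4-\frac{p\pi}2. \tag{19}$$
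The function $Q$ is a similar series in $e^{\pm i|\gamma|\lambda-ik\cdot\gamma}$ with rapidly decaying coefficients.

Replacing $\lambda$ by $r_n$ gives $\mu_nr_n^{p-1/2}=P(r_n,k)+O(r_n^{-1/2})$. The average over $k$ shows that $\mu_n=O(r_n^{-p})$. Since $\mu_n$ lies in a fixed translate of $\mathbb Z$, it takes finitely many values, and it vanishes for large $n$ if $p\ge1$. The Fourier coefficient at $\gamma_0$ shows that
$$r_n=z_i+O(z_i^{-1/2}) \tag{20}$$
for some $i$, where $z_1<z_2<\cdots$ are the positive zeros of $\cos(|\gamma_0|z-\theta)$. We then say that band $n$ lies at $z_i$.

For large $i$, two bands at $z_i$ cannot have the same $\mu_n$. Their values of $\lambda$ differ by at least $c/z_i$, by (10). Subtracting their equations (18) and dividing by this difference would give $\partial_\lambda P(z_i,k)=o(1)$ uniformly in $k$. But the $\gamma_0$ coefficient of $\partial_\lambda P(z_i,\cdot)$ has a fixed nonzero modulus. Hence only boundedly many common bands lie at each $z_i$, which proves the statement.

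### B. Continuation from a single band

From now on we also assume that the two systems share a nonconstant piece of a band.

*The number of $n\in\mathcal J$ with $r_n\le R$ is not $o(R)$.*

**The common surface.** Write $H(k)-E=(1+T(k,E))(H(0)+i)$. The operator $T$ is a polynomial in $(k,E)$ with coefficients in $\Psi^{-1}$, and hence in the third Schatten class. Thus $\det_3(1+T)$ is entire and of finite order on $\mathbb C^3$ [11]. Its zeros in $E$ are the eigenvalues of $H(k)$, counted with algebraic multiplicity.

Let $X$ be the union of the irreducible components common to the zero sets for $H$ and $\tilde H$. It is periodic in $k$. The rest of the intersection has complex dimension at most one, so its projection meets the real $k$ plane in a null set. Since $X$ is closed, it contains every piece of a band shared on a disc.

We use the theorem of Stoll and Lelong [12], which states that an effective divisor of finite order in $\mathbb C^d$ is the zero divisor of an entire function of finite order. By Jensen's formula it applies to $X$, with each component counted once. Let $f_X$ be the resulting function. Let $X_k$ be the multiset of zeros of $f_X(k,\cdot)$. It is part of the spectrum of both systems, multiplicities included, and it varies continuously with $k$.

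For real $k$ the high eigenvalues of both systems are simple. Each high band therefore belongs to $X_k$ for all real $k$ or for none. It follows that $X_k$ consists of a fixed number of low eigenvalues together with the $E_n(k)$, $n\in\mathcal J$. List these as $\varepsilon_1(k)\le\varepsilon_2(k)\le\cdots$.

**Power sums.** Choose an integer $s\ge2$ larger than the order of $f_X$. Hadamard's factorization in $E$ gives
$$Z(k,E):=\sum_{\varepsilon\in X_k}(\varepsilon-E)^{-s}=-\frac{\partial_E^s\log f_X(k,E)}{(s-1)!}. \tag{21}$$
Thus $Z$ is periodic in $k$ and holomorphic off $X$.

For large $\kappa$ and $|\operatorname{Im}k|\le\kappa$ we have
$$\operatorname{Re}\,(H(k)+\kappa^2)\ge H(\operatorname{Re}k)+\kappa^2/2.$$
The resolvent at $-\kappa^2$ therefore exists and is uniformly bounded in the $s$th Schatten class. By Weyl's inequality [11], $|Z(k,-\kappa^2)|\le C$ in this region. Shifting the contour shows that its Fourier coefficients are $O(e^{-\kappa|\gamma|})$. In particular,
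$$Z(k,-\kappa^2)-Z(0,-\kappa^2)=O(e^{-c\kappa})\quad\text{for }|\operatorname{Im}k|\le\kappa/2. \tag{22}$$

**A product over the common bands.** For real $k$ define
$$F(k,E)=\prod_j\frac{\varepsilon_j(k)-E}{1+|\varepsilon_j(0)|}. \tag{23}$$
Subsection A gives $\varepsilon_j\ge cj^2-C$, and (17) bounds the width of $\varepsilon_j$ by $C(1+|\varepsilon_j(0)|)^{1/4}$. Hence the product converges and
$$|F(k,E)|\le C\prod_j\Big(1+\frac{|E|}{1+|\varepsilon_j(0)|}\Big)\le C_\tau e^{\tau\sqrt{|E|}}$$
for some finite $\tau$. If the count in our statement were $o(R)$, this would hold for every $\tau>0$.

The function $\log[F(k,E)/F(0,E)]$ tends to zero with all its $E$ derivatives as $E\to-\infty$. Its $s$th derivative is $-(s-1)!\,[Z(k,E)-Z(0,E)]$. Integrating (22) $s$ times shows that, at $E=-\kappa^2$, it extends holomorphically to $|\operatorname{Im}k|\le\kappa/2$ with a uniform bound. The Fourier coefficients of $F$ in $k$ therefore obey
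$$|F_\gamma(-\kappa^2)|\le Ce^{(\tau-|\gamma|/2)\kappa}.$$

Now $F_\gamma(-\kappa^2)$ is an even entire function of $\kappa$ of exponential type. If it decays exponentially on the real axis, its Fourier transform is both analytic and compactly supported, so it vanishes. We conclude that
$$F_\gamma\equiv0\quad\text{for }|\gamma|>2\tau. \tag{24}$$
If $\tau$ could be taken arbitrarily small, $F$ would not depend on $k$. The shared piece of band would then take values in a fixed discrete set and would be constant. This proves the statement.

We shall also use (24) itself: all the functions $F(\cdot,E)$ belong to one finite dimensional space $\mathcal T$ of trigonometric polynomials.

### C. Arithmetic obstruction

*Under the same assumptions, $(\Gamma,B)$ is exceptional.*

By the two preceding subsections, the set $I$ of indices $i$ that carry a common band has upper density $\alpha>0$. We need an elementary observation. If $\cos(\pi\zeta i+\mathrm{const})\to0$ along a set of upper density $\alpha$, then $\zeta$ is rational with denominator at most $1/\alpha$. Indeed, irrational $\zeta$ is excluded by equidistribution. For rational $\zeta$ the cosine takes finitely many values and vanishes on at most one residue class modulo the denominator.

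We know that $P(z_i,\cdot)\to0$ along $I$. Hence the ratios $|\gamma|/|\gamma_0|$ with $d(\gamma)\ne0$ are rational and have a common denominator $q_*$. Restrict $I$ to a residue class modulo $2q_*$ in which it still has positive upper density. On this class every phase in (19) is independent of $i$, so
$$P(z_i,k)=0,\qquad \partial_\lambda P(z_i,k)=\eta(k),$$
for a fixed continuous function $\eta\not\equiv0$ of zero mean.

Every common band at such a $z_i$ has $\mu_n=0$ when $i$ is large. For $p\ge1$ this was shown above. For $p=0$ the function $\eta$ is real, because $c_0(-\gamma)=\overline{c_0(\gamma)}$, and so it has a zero. At that zero the right side of (18) is $O(1/z_i)$. Thus $\mu_n\to0$, and eventually $\mu_n=0$. By Subsection A, exactly one common band $n=n(i)$ lies at $z_i$.

Choose a closed disc $\mathcal O$ on which $\eta$ has no zero. Solving (18) there gives
$$E_n(k)-\tfrac12z_i^2=-Q(z_i,k)/\eta(k)+o(1),\qquad k\in\mathcal O. \tag{25}$$

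We extend this information to the whole zone. Set $E=z_i^2/2$ in (23) and remove the factor belonging to band $n$. Apart from finitely many low ones, the remaining eigenvalues have the form $z_l^2/2+O(l^{1/2})$ with $l\ne i$, and there are boundedly many for each $l$. The relative variation in $k$ of the remaining product is therefore at most
$$C\sum_{l\ne i}\frac{l^{1/2}}{|l^2-i^2|}=O(i^{-1/2}\log i).$$
Consequently some $T_i\in\mathcal T$ satisfies
$$T_i(k)=\big(E_n(k)-\tfrac12z_i^2\big)(1+o(1))$$
uniformly in real $k$.

An element of $\mathcal T$ is determined linearly by its values at finitely many fixed points of $\mathcal O$. Hence (25) implies
$$E_n(k)=\tfrac12z_i^2+O(1)\ \text{ for all }k,\qquad \overline{E}_n=\tfrac12z_i^2+w(i)+o(1). \tag{26}$$
Here $\overline E_n$ is the zone average. The real sequence $w(i)$ is a fixed linear combination of values of $Q(z_i,\cdot)$ and their conjugates, so it is almost periodic.

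Now $\lambda=z_i+O(1/z_i)$, and the rule (16) for $H$ alone becomes
$$n+\tfrac12+\langle V\rangle=E_n(k)+\sqrt{\frac{2z_i}\pi}\sum_{\gamma\ne0}\frac{c_0(\gamma)}{|\gamma|^{3/2}}\cos\Big(|\gamma|z_i-\frac{3\pi}4\Big)e^{-ik\cdot\gamma}+o(1). \tag{27}$$
Its zone average shows that $\frac12z_i^2+w(i)$ converges modulo one along $I$.

The quantity $\frac12z_i^2$ is a quadratic polynomial in $i$ with leading coefficient $\pi^2/(2|\gamma_0|^2)$. Suppose this coefficient were irrational. For each integer $l\ne0$, the sequence $e^{2\pi\sqrt{-1}\,l\,w(i)}$ is a uniform limit of trigonometric polynomials in $i$. Weyl's theorem on quadratic exponential sums [13] would then make $\frac12z_i^2+w(i)$ equidistributed modulo one. An equidistributed sequence cannot converge along a set of positive upper density. Therefore $|\gamma_0|^2/\pi^2$ is rational.

The other Fourier coefficients of (27), together with (26), give $\cos(|\gamma|z_i-3\pi/4)\to0$ along $I$ whenever $c_0(\gamma)\ne0$. For each such $\gamma$ the ratio $|\gamma|/|\gamma_0|$ is rational.

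Finally, any wave vector $q\ne0$ of $B$ is an integer multiple of $\delta^\perp$ for a primitive $\delta\in\Gamma$, and $B_\delta$ is then nonconstant. Equation (28) below, which is only a change of variables in (8), shows that $c_0(m\delta)\ne0$ for some $m\ne0$. Hence $|q|/|\gamma_0|$ is rational, and both conditions in (4) hold.

## V. SEPARATION OF MAGNETIC AND ELECTRIC MODULATIONS

Under the hypotheses of the theorem, Sec. IV shows that $H$ and $\tilde H$ have the same coefficients. It remains to recover the fields from them.

### A. Magnetic field

We use the change of variables of Refs. 3 and 4. For a primitive $\delta\in\Gamma$, all averages along $\delta$ are $2\pi$-periodic functions of $s=\delta^\perp\cdot x$. Since $d\Phi_\delta/ds=B_\delta>0$, the map $s\mapsto\Phi_\delta$ is a diffeomorphism of the circle. Also $h_{m\delta}=h_\delta^m$. For any function $f(s)$ it follows that
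$$\langle f\,h_{m\delta}\rangle=\frac{\epsilon_\delta^m}{2\pi}\int_0^{2\pi}\frac f{B_\delta}\,e^{-im\Phi}\,d\Phi. \tag{28}$$

With $f=1$, the numbers $c_0(m\delta)$ determine $ds/d\Phi$, and hence $s(\Phi)$ up to a constant. The constant is fixed because $\Phi_\delta(s)-s$ has zero mean. Thus they determine $B_\delta$. Every Fourier component of $B$ survives in some $B_\delta$, so $\tilde B=B$.

### B. Electric potential

By (28), if $\langle fh_{m\delta}\rangle=0$ for all $m\ne0$, then $f$ is a constant multiple of $B_\delta$. We apply this fact three times.

Equality of the coefficients $c_1$ gives $(V-\tilde V)_\delta=\langle V-\tilde V\rangle B_\delta$ for every $\delta$. We may therefore write
$$V=U+\mu B,\qquad\tilde V=U-\mu B,$$
with a constant $\mu$. If $\mu=0$ we are done, so assume $\mu\ne0$.

The next two coefficients need not be computed in full. The Pauli pair, $U=0$ and $\mu=\frac12$, shares all its high bands. The number of these with $r_n\le R$ is of order $R^2$, so by Sec. IV A the two Pauli Hamiltonians have the same coefficients.

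For fixed $B$, the coefficient $c_2(\gamma)$ is the sum of a term independent of $V$, a linear functional $\ell_\gamma(V)$, and $\frac12\langle V_\gamma^2h_\gamma\rangle$. Its equality for $V$ and $\tilde V$ reads
$$\ell_\gamma(B)+\langle U_\gamma B_\gamma h_\gamma\rangle=0.$$
The Pauli pair shows that $\ell_\gamma(B)=0$. Hence $U_\delta B_\delta$ is a multiple of $B_\delta$ for every $\delta$, and $U$ is a constant $V_0$. Subtracting this constant multiplies both series $\sum_jt^jc_j(\gamma)$ by the same exponential, so we may set it to zero.

The difference $c_3(\gamma)-\tilde c_3(\gamma)$ is now an odd polynomial in $\mu$ of degree at most three. Its cubic coefficient comes from the top term of $u_3$, and it vanishes at $\mu=\frac12$. Therefore
$$c_3(\gamma)-\tilde c_3(\gamma)=-\tfrac13\,\mu\big(\mu^2-\tfrac14\big)\langle B_\gamma^3h_\gamma\rangle. \tag{29}$$
If $\mu^2\ne\frac14$, then $B_\delta^3$ is a multiple of $B_\delta$ for every $\delta$. In that case $B$ and $V$ are constant and all bands are flat, contrary to hypothesis. Hence $\mu=\pm\frac12$, which is (5). This completes the proof of the theorem.

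### C. Comparison with first order theory

For $V=\tilde V=0$, the theorem makes the correspondence between band and field in Ref. 2 exact at finite amplitude. It needs only a small part of the zone, and it has no blind spots at zeros of Laguerre polynomials. The admissible class contains the fields of Figs. 1–3 and 5 of that paper and every positive vortex field.

Now let $B$ be admissible, nonconstant and nonexceptional, and let $\tilde B=1$. Equation (27) of Ref. 2 prescribes an electric potential that imitates a chosen band to first order. The theorem shows that no smooth correction with the same periods makes this imitation exact for a dispersive band, even on a small disc.

## VI. CONCLUSION

At one flux quantum per cell, any dispersive piece of a single Landau band determines both the magnetic field and the electric potential, apart from the exchange of the two Pauli Hamiltonians. The proof also gives the quantization rule (16) for individual high bands at finite modulation.

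Some cases are not settled here. For exceptional pairs $(\Gamma,B)$ we prove only that, if the conclusion of the theorem fails, at most $O(\sqrt n)$ of the first $n$ bands are shared. We do not treat several flux quanta per cell, or fields whose line averages change sign, such as that of Fig. 4 in Ref. 2. The result is a uniqueness theorem based on analytic continuation, and it gives no error bound for reconstruction from noisy data.
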